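\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\BTT}{\mathcal{BT}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\uAut}{\underline{Aut}}
\DeclareMathOperator{\uHom}{\underline{Hom}}

\begin{document}

\title{Truncated Displays and Frobenius Kernels}
\author{Claude}
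\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lau and Zink that the truncated
display functor can be inverted on nilpotent objects after lowering the
level. The inverse is obtained by Cartier duality. The proof needs neither
the formal group of a display nor the Grothendieck-Messing theorem.
\end{abstract}

\section*{Introduction}

This note gives a simpler proof of the main theorem of Lau and Zink
\cite{LZ}, which recovers truncated Barsotti-Tate groups from truncated
displays.

Throughout, $p$ is a prime and all rings are commutative $\FF_p$-algebras.
For a vector or matrix $x$ over the truncated Witt ring $W_n(R)$ we write
$x_0,\dots,x_{n-1}$ for its Witt components. An exponent $(q)$ on a matrix
over $R$ raises each entry to the power $q$. The Frobenius and Verschiebung
of $W_n(R)$ are thus
\[
{}^Fx=(x_0^{(p)},\dots,x_{n-1}^{(p)}),\qquad
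{}^Vx=(0,x_0,\dots,x_{n-2}).
\]

We work with the category $\DDD_n(R)$ of truncated displays of level $n$
\cite[Definition 3.4]{L13} through its description by matrices. Zariski
locally on $\Spec R$, an object $\PPP$ of type $(d,c)$ is a matrix
\[
M=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\GL_h(W_n(R)),\qquad h=d+c,
\]
with diagonal blocks of sizes $d$ and $c$. A morphism from $M$ to $M'$ is a
quadruple $(X,J,Z,Y)$ of matrices over $W_n(R)$ with
\begin{equation}\label{Eq-mor}
M'\begin{pmatrix}{}^FX&J\\ p\,{}^FZ&{}^FY\end{pmatrix}
=\begin{pmatrix}X&{}^VJ\\ Z&Y\end{pmatrix}M.
\end{equation}
Reducing all matrices to $W_m(R)$ defines the truncation $\PPP(m)$.
Let $\breve D$ be the lower right block of $M^{-1}$. The full subcategory
$\DDD_n^{(e)}(R)$ of objects which are nilpotent of order $e$ is defined by
the condition
\begin{equation}\label{Eq-nil}
\breve D_0^{(p^{e-1})}\cdots\breve D_0^{(p)}\breve D_0=0.
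\end{equation}

\subsubsection*{The theorem of Lau and Zink}

Let $\BTT_n(R)$ be the category of truncated Barsotti-Tate groups of level
$n$. For an object $G$ we write $G(m)=G[p^m]$, and $G^\vee$ is the Cartier
dual. The full subcategory $\BTT_n^{(e)}(R)$ consists of those $G$ for which
$F^{e+1}$ vanishes on $G(1)$. Lau's functor $\Phi_n:\BTT_n(R)\to\DDD_n(R)$
sends $\BTT_n^{(e)}(R)$ to $\DDD_n^{(e)}(R)$; see Lemma \ref{Le-nil}.
The following is \cite[Theorem 1]{LZ}.

\begin{satz}\label{Th-main}
Let $R$ be a ring with $pR=0$, and let $n,m,e\ge0$ be integers with
$n\ge m(e+1)$. There exist a functor
\[
BT_m:\DDD_n^{(e)}(R)\to\BTT_m^{(e)}(R)
\]
and isomorphisms
\[
BT_m(\Phi_n(G))\cong G(m),\qquad \Phi_m(BT_m(\PPP))\cong\PPP(m),
\]
natural in $G\in\BTT_n^{(e)}(R)$ and in $\PPP\in\DDD_n^{(e)}(R)$.
\end{satz}

The case $m=0$ is trivial, so all levels will be positive. With
$\PPP_\mu=\Phi_n(\mu_{p^n})$ the functor is
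\begin{equation}\label{Eq-BT}
BT_m(\PPP)=\uHom(\PPP,\PPP_\mu)^\vee[p^m].
\end{equation}

The proof rests on two observations. First, $\Phi_n$ maps
$G^\vee=\uHom(G,\mu_{p^n})$ to $\uHom(\Phi_n(G),\PPP_\mu)$, just because it
is a functor. By comparing orders and Lie algebras one sees that the dual
map is an isomorphism onto $G[F^n]$. This gives the first isomorphism of
the theorem (section \ref{Se-Frob}).

Second, this isomorphism forces $\Phi_n$ to be injective on first order
deformations of an infinitesimal group when $n$ is large. A dimension count
then shows that $\Phi_n$ is smooth at such groups (section \ref{Se-lift}).
The second isomorphism follows from the first by descent
(section \ref{Se-desc}).

\subsubsection*{Earlier work and remarks}

1) There are two proofs of Theorem \ref{Th-main} in \cite{LZ}. Both use the
smoothness of $\Phi_n$ and the torsor theorem
\cite[Theorems A and B]{L13}. Smoothness is proved in \cite{L13}, and again
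in \cite[3.3]{LZ}, by means of relative displays, a relative display
functor, and the Grothendieck-Messing theorem. In addition, the first proof
uses Zink's formal group of a display \cite{Zink} and its comparison with
the formal completion of a $p$-divisible group \cite[Theorem E]{L13}. The
second uses the order of the group of vanishing automorphisms and the
density of ordinary groups, and it gives no formula for $BT_m$.

We assume none of these results. Beyond general facts about group schemes
and flatness, our inputs are the definition of $\Phi_n$, Dieudonn\'e theory
over an algebraically closed field, and the deformation theorem of
Grothendieck and Illusie, which is already needed to define $\Phi_n$. They
are stated in section \ref{Se-prel}. The recent papers \cite{L25} and
\cite{HL} go far beyond the present setting, with more elaborate tools such
as sheared Witt vectors.

\medskip
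2) The group scheme $\uHom(\PPP,\PPP_\mu)$ was studied by Drinfeld
\cite[\S7]{Dr}, who relates it by duality to the truncated Zink functor.
Lemma \ref{Le-E} is a form of his Lemma 7.3.2, and we include a proof. For
the relation with $G[F^n]$ he refers to \cite[Lemma 3.12]{LZ}, which depends
on \cite[Theorem E]{L13}. The idea of applying a display functor to
homomorphisms from $\ZZ/p^n$ or $\QQ_p/\ZZ_p$ occurs in
\cite[Proposition 4.2]{LZ} and in \cite{HL}, in both cases after the torsor
theorem or an equivalence of categories is available. The contribution of
this note is to prove the comparison with $G[F^n]$ directly, and to deduce
smoothness from it.

\medskip
3) The passage from smoothness to the local lifting of isomorphisms follows
Lau's deduction of Theorem B from Theorem A in \cite{L13}. The final descent
is a variant of \cite[Lemma 4.4]{LZ}. Both are written out below. We do not
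discuss the results of \cite{LZ} on crystals and on rings with $pR\ne0$.

\tableofcontents

\section{The display functor}\label{Se-prel}

\subsection{Basic properties}

The graded pieces of the Hodge filtration of a truncated display $\PPP$ of
type $(d,c)$ are locally free $R$-modules $\Lie(\PPP)$ of rank $d$ and
$\omega(\PPP)$ of rank $c$. A morphism \eqref{Eq-mor} acts on them by $X_0$
and $Y_0$. The operator $V^\sharp$ of $\PPP$ induces a map
$\bar V^\sharp:\omega(\PPP)\to\omega(\PPP)^{(p)}$ with matrix $\breve D_0$.
So \eqref{Eq-nil} says that the $e$-fold iterate of $\bar V^\sharp$ is zero.

We use the following properties of the functor $\Phi_n$ of \cite[\S4]{L13}.
\begin{enumerate}
\item[(P1)] It is additive and commutes with base change and truncation.
The object $\PPP_\mu=\Phi_n(\mu_{p^n})$ has type $(1,0)$ and matrix $(1)$.
\item[(P2)] There are isomorphisms $\Lie(\Phi_n(G))\cong\Lie(G)$ and
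$\omega(\Phi_n(G))\cong\Lie(G^\vee)^*$, natural in $G$ and compatible with
base change. Under the second, $\bar V^\sharp$ is the map induced by the
Frobenius of $G$.
\item[(P3)] Over an algebraically closed field it is an equivalence.
\end{enumerate}

The first two come from the construction. The display $\Phi(\GGG)$ of a
$p$-divisible group $\GGG$ is built on the value at $W(R)$ of the covariant
Dieudonn\'e crystal, with its Hodge filtration, and $V^\sharp$ is induced by
the Frobenius of $\GGG$ \cite[\S2]{L13}. Locally $G$ is the kernel of an
isogeny $\GGG_0\to\GGG_1$, and $\Phi_n(G)$ is defined as the cokernel of
$\Phi(\GGG_0)(n)\to\Phi(\GGG_1)(n)$. It inherits (P2) because $G$ is the
cokernel of $\GGG_0(n)\to\GGG_1(n)$ and because $\Lie$ and duality are exact
on $\BTT_n(R)$. Property (P3) is classical Dieudonn\'e theory: over a
perfect field truncated displays amount to truncated Dieudonn\'e modules
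\cite[\S3]{L13}, and the crystalline Dieudonn\'e module is the classical one
up to a Frobenius twist \cite[4.2]{BBM}.

\begin{lemma}\label{Le-nil}
A group $G\in\BTT_n(R)$ lies in $\BTT_n^{(e)}(R)$ if and only if $\Phi_n(G)$
lies in $\DDD_n^{(e)}(R)$.
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 1.14]{LZ}. The image of $F$ on $G(1)$ is a finite
locally free group scheme with Cartier dual $G^\vee[F]$. Hence $F^{e+1}$
kills $G(1)$ exactly when $V^e:G^\vee[F]^{(p^e)}\to G^\vee[F]$ is zero. A
homomorphism of finite locally free group schemes killed by $F$ is
determined by its effect on Lie algebras
\cite[VII$_{\mathrm A}$, \S7]{SGA3}. By (P2), $\Lie(V^e)$ is the transpose
of the $e$-fold iterate of $\bar V^\sharp$.
\end{proof}

\subsection{The two stacks}\label{Se-stacks}

Fix $d$ and $c$. For an object $x$ over an algebraically closed field $k$,
let $\Def(x)$ be the $k$-vector space of isomorphism classes of deformations
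of $x$ to $k[\varepsilon]$, where $\varepsilon^2=0$.

Let $\sB_n$ be the stack over $\FF_p$ of truncated Barsotti-Tate groups of
level $n$, height $h=d+c$ and dimension $d$. It is algebraic of finite type,
with affine diagonal. The theorem of Grothendieck and Illusie
\cite[Th\'eor\`eme 4.4 and its corollaries]{Ill} gives the following; see
also \cite[1.3]{L13}.
\begin{enumerate}
\item[(GI)] The stack $\sB_n$ is smooth of pure dimension zero. Every
$G\in\sB_n(k)$ is the truncation of a $p$-divisible group. The space
$\Def(G)$ has dimension $cd$, and the truncation map
$\Def(G)\to\Def(G(1))$ is bijective.
\end{enumerate}

The stack $\sD_n$ of truncated displays of level $n$ and type $(d,c)$ is the
quotient $[\GL_h(W_n)/\Gamma]$. Here $\Gamma$ is the group of quadruples
$(X,J,Z,Y)$ with $X$ and $Y$ invertible, acting by \eqref{Eq-mor}. Both
$\GL_h(W_n)$ and $\Gamma$ are smooth and affine of pure dimension $nh^2$.
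Thus $\sD_n$ is smooth of pure dimension zero, with affine diagonal
\cite[Proposition 3.15]{L13}. Equation \eqref{Eq-mor} also shows that
$\uHom(\PPP,\PPP')$ is a commutative affine group scheme. In particular,
morphisms of truncated displays satisfy faithfully flat descent.

\section{The Frobenius kernel}\label{Se-Frob}

For $\PPP\in\DDD_n(R)$ we put $E(\PPP)=\uHom(\PPP,\PPP_\mu)$.

\begin{lemma}\label{Le-E}
If $\PPP$ has type $(d,c)$, then $E(\PPP)$ is finite locally free of order
$p^{nd}$. Its Cartier dual $H(\PPP)$ is killed by $F^n$, and $H(\PPP)[F]$
has order $p^d$.
\end{lemma}

\begin{proof}
We may assume that $\PPP$ is given by a matrix $M$. Put $E_i=E(\PPP(i))$ and
$E_0=0$. By \eqref{Eq-mor}, $E_n$ is the group of row vectors
$(x,y)\in W_n^d\times W_n^c$ with
\begin{equation}\label{Eq-E}
({}^Fx,y)=(x,{}^Vy)\,M.
\end{equation}
The $i$-th Witt component of this equation reads
\[
x_i^{(p)}=x_iA_0^{(p^i)}+f_i,\qquad y_i=x_iB_0^{(p^i)}+g_i,
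\]
where $f_i$ and $g_i$ are polynomials in the $x_j$ and $y_j$ with $j<i$. The
second equation eliminates $y_i$. The first expresses the $p$-th power of
each entry of $x_i$ by terms of degree at most one in $x_i$. So
$E_{i+1}\to E_i$ is finite free of degree $p^d$, a basis being the monomials
in the entries of $x_i$ with all exponents less than $p$. This proves the
first assertion.

The Verschiebung of flat commutative group schemes is functorial, and on
$W_n$ it is $x\mapsto{}^Vx$. Hence $V^n$ vanishes on $E_n\subset W_n^h$, and
$F^n$ vanishes on the dual.

A point of the kernel of $E_n\to E_1$ has the form $({}^Vx',{}^Vy')$ for a
unique $(x',y')\in W_{n-1}^h$. Since $F$ commutes with $V$ and
${}^Va\cdot b={}^V(a\cdot{}^Fb)$, equation \eqref{Eq-E} for this point
becomes $({}^Fx',y')=(x',{}^Vy')\,{}^FM$ in $W_{n-1}^h$. This is the
equation of $E_{n-1}^{(p)}$. As $E_n^{(p)}\to E_{n-1}^{(p)}$ is faithfully
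flat, the sequence of fppf sheaves
\[
E_n^{(p)}\xrightarrow{\;V\;}E_n\longrightarrow E_1\longrightarrow0
\]
is exact. Dually $H(\PPP)[F]=E_1^\vee$, which has order $p^d$.
\end{proof}

The functor $H$ is covariant and additive, and it commutes with base change.
For $G\in\BTT_n(R)$, applying $\Phi_n$ over all $R$-algebras gives a
homomorphism
\[
\lambda_G:G^\vee=\uHom(G,\mu_{p^n})\longrightarrow E(\Phi_n(G)),
\]
natural in $G$ and compatible with base change.

\begin{prop}\label{Pr-Frob}
For every $G\in\BTT_n(R)$ the dual of $\lambda_G$ induces an isomorphism
$H(\Phi_n(G))\xrightarrow{\sim}G[F^n]$.
\end{prop}

\begin{proof}
We may assume that $\PPP=\Phi_n(G)$ has constant type $(d,c)$. Then $G$ has
dimension $d$ by (P2), so $G[F^n]$ is finite locally free of order $p^{nd}$
\cite[II, 2.1.2 and 3.3.11]{Me}. By Lemma \ref{Le-E}, the map
$\lambda_G^\vee:H(\PPP)\to G$ factors through $G[F^n]$, and its source has
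the same order. It is therefore enough to show that $\lambda_G^\vee$ has
trivial kernel when $R$ is a field. The kernel is infinitesimal, so we only
need that $\Lie(\lambda_G^\vee)$ is injective. Since $H(\PPP)[F]$ has order
$p^d$, both Lie algebras have dimension $d$. Thus we may prove surjectivity
instead.

For a finite commutative group scheme $K$ one has
$\Lie(K^\vee)=\Hom(K,\GG_a)$. In these terms $\Lie(\lambda_G^\vee)$ is
composition with $\lambda_G$, and $t\in\Lie(G)$ is the homomorphism
\[
G^\vee\to\GG_a,\qquad\chi\mapsto\Lie(\chi)(t).
\]
By (P2) we have $\Lie(\chi)=\Lie(\Phi_n(\chi))$. So this homomorphism is the
composite of $\lambda_G$ with the homomorphism $E(\PPP)\to\GG_a$,
$u\mapsto\Lie(u)(t)$. Hence $t$ is in the image.
\end{proof}

As in \eqref{Eq-BT}, let $BT_m(\PPP)=H(\PPP)[p^m]$. For now this is only an
additive functor from $\DDD_n(R)$ to finite group schemes. It commutes with
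base change.

\begin{cor}\label{Co-first}
For $n\ge m(e+1)$ and $G\in\BTT_n^{(e)}(R)$ there is an isomorphism
\[
\eta_G:BT_m(\Phi_n(G))\xrightarrow{\sim}G(m),
\]
natural in $G$ and compatible with base change.
\end{cor}

\begin{proof}
The group $G(m)$ is a successive extension of $m$ copies of $G(1)$, each
killed by $F^{e+1}$. Hence $G(m)\subset G[F^n]$. Now take the kernels of
$p^m$ in Proposition \ref{Pr-Frob}.
\end{proof}

\section{Lifting of objects and morphisms}\label{Se-lift}

\subsection{First order deformations}

Let $k$ be an algebraically closed field.

\begin{lemma}\label{Le-dim}
If $\PPP\in\DDD_n(k)$ has type $(d,c)$, then $\dim\Def(\PPP)\le cd$.
\end{lemma}

\begin{proof}
Let $M$ be a matrix of $\PPP$. The derivative of its orbit map
$\Gamma\to\GL_h(W_n)$ has cokernel $\Def(\PPP)$ and kernel
$\Lie\uAut(\PPP)$. Source and target both have dimension $nh^2$, so it
suffices to bound the dimension of the kernel.

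An element of the kernel is the sum of the identity and a solution
$(X,J,Z,Y)$ of \eqref{Eq-mor} with $M'=M$ and with entries in
$W_n(\varepsilon k)$. The Frobenius kills this ideal, so the equation is
\[
M\begin{pmatrix}0&J\\0&0\end{pmatrix}M^{-1}
=\begin{pmatrix}X&{}^VJ\\Z&Y\end{pmatrix}.
\]
Thus $J$ determines $X$, $Y$ and $Z$, and it satisfies ${}^VJ=AJ\breve D$.
In $W_n(\varepsilon k)$ addition is componentwise, and $a\in W_n(k)$
multiplies the $i$-th component by $a_0^{p^i}$. Therefore
\[
J_{i-1}=A_0^{(p^i)}J_i\,\breve D_0^{(p^i)}\qquad(1\le i\le n-1).
\]
(This is the simplest case of the recursion in the proof of
\cite[Proposition 2.3]{LZ}.) So the linear map which sends a solution to the
$d\times c$ matrix $J_{n-1}$ is injective.
\end{proof}

\begin{lemma}\label{Le-surj}
For $G\in\BTT_n^{(e)}(k)$ the map $\Def(G)\to\Def(\Phi_n(G))$ is surjective.
\end{lemma}

\begin{proof}
By (GI), $G$ is the truncation of a group $\tilde G$ of any level $N\ge n$.
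The map $\Def(\Phi_N(\tilde G))\to\Def(\Phi_n(G))$ is surjective because
matrices over $W_n(\varepsilon k)$ lift to $W_N(\varepsilon k)$. Replacing
$G$ by $\tilde G$, we may thus assume that $n\ge e+2$.

Let $G'$ be a deformation of $G$ to $k[\varepsilon]$. If $a$ is in the
augmentation ideal of $G'(1)$, then $a^{p^{e+1}}$ is a multiple of
$\varepsilon$, so $a^{p^{e+2}}=0$. This means that
$G'\in\BTT_n^{(e+1)}(k[\varepsilon])$. Corollary \ref{Co-first} gives
\[
G'(1)\cong BT_1(\Phi_n(G')),
\]
compatibly with reduction modulo $\varepsilon$. Hence the class of
$\Phi_n(G')$ in $\Def(\Phi_n(G))$ determines the class of $G'(1)$, and by
(GI) it determines the class of $G'$. Our linear map is therefore injective.
Its source has dimension $cd$, so it is surjective by Lemma \ref{Le-dim}.
\end{proof}

\subsection{Lifting in the flat topology}

\begin{prop}\label{Pr-lift}
Let $R$ be a ring.
\begin{enumerate}
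\item[(a)] For $\PPP\in\DDD_n^{(e)}(R)$ there are a faithfully flat
$R$-algebra $S$ and a group $G\in\BTT_n^{(e)}(S)$ with
$\Phi_n(G)\cong\PPP_S$.
\item[(b)] For $G,G'\in\BTT_n^{(e)}(R)$ and a morphism
$u:\Phi_n(G)\to\Phi_n(G')$ there are a faithfully flat $R$-algebra $S$ and a
homomorphism $v:G_S\to G'_S$ with $\Phi_n(v)=u_S$.
\end{enumerate}
\end{prop}

\begin{proof}
In (b) we may assume that $u$ is an isomorphism, by a device from
\cite{Zink}: lift the automorphism
$\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$ of
$\Phi_n(G\oplus G')$ and take the lower left entry of the lift. After
decomposing $R$ into a finite product, we may also assume that all objects
have a fixed type $(d,c)$.

Let $\sB_n^\circ\subset\sB_n$ be the open substack on which
$\Phi_n:\sB_n\to\sD_n$ is smooth. A morphism of smooth stacks is smooth at
every geometric point at which it is surjective on first order deformations;
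this is the Jacobian criterion, applied to smooth presentations. By Lemma
\ref{Le-surj}, every group in $\BTT_n^{(e)}(R)$ of the given type is thus an
$R$-point of $\sB_n^\circ$.

Choose a smooth surjection $U\to\sB_n^\circ$ with $U$ affine. After
multiplying its connected components by affine spaces, $U$ has pure
dimension $r$, say. Then $U\to\sB_n$ and $U\to\sD_n$ are both smooth and
affine of relative dimension $r$.

(a) Let $\Spec S=U\times_{\sD_n}\Spec R$. It is smooth over $R$ and carries
a group $G$ with $\Phi_n(G)\cong\PPP_S$, which lies in $\BTT_n^{(e)}(S)$ by
Lemma \ref{Le-nil}. By (P3) and the same lemma, each geometric fibre of
$\PPP$ comes from a point of $\sB_n^\circ$. Hence $\Spec S\to\Spec R$ is
surjective.

(b) Consider the morphism induced by $\Phi_n$,
\[
f:U\times_{\sB_n}U\longrightarrow U\times_{\sD_n}U.
\]
Both sides are smooth affine $\FF_p$-schemes of pure dimension $2r$, and $f$
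is bijective on geometric points by (P3). A quasi-finite morphism between
smooth schemes of the same pure dimension is flat \cite[Theorem 23.1]{Mat}.
So $f$ is faithfully flat. After a faithfully flat extension of $R$, the
groups $G$ and $G'$ come from points of $U$, and then $u$ defines a point of
$U\times_{\sD_n}U$. Pulling back $f$ along this point gives $S$ and $v$.
\end{proof}

\section{Descent}\label{Se-desc}

\begin{proof}[Proof of Theorem \ref{Th-main}]
Let $\PPP\in\DDD_n^{(e)}(R)$. Choose $S$, $G$ and
$\alpha:\Phi_n(G)\xrightarrow{\sim}\PPP_S$ as in Proposition
\ref{Pr-lift}~(a). Corollary \ref{Co-first} gives $BT_m(\PPP)_S\cong G(m)$.
The conditions defining $\BTT_m^{(e)}$ can be checked after a faithfully
flat extension, so $BT_m$ is a functor
$\DDD_n^{(e)}(R)\to\BTT_m^{(e)}(R)$. The first isomorphism of the theorem is
$\eta_G$.

Write $\Psi=\Phi_m\circ BT_m$. For $G$ in $\BTT_n^{(e)}$ over any ring we
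have an isomorphism
\[
\theta_G=\Phi_m(\eta_G):\Psi(\Phi_n(G))\xrightarrow{\sim}
\Phi_m(G(m))=\Phi_n(G)(m).
\]
If $G'$ is a second such group, every morphism $u:\Phi_n(G)\to\Phi_n(G')$
satisfies
\begin{equation}\label{Eq-nat}
u(m)\circ\theta_G=\theta_{G'}\circ\Psi(u).
\end{equation}
Indeed, this can be checked after a faithfully flat extension. By
Proposition \ref{Pr-lift}~(b) we may thus assume that $u=\Phi_n(v)$, and
then \eqref{Eq-nat} follows from the naturality of $\eta$.

For $\PPP$ and $(S,G,\alpha)$ as above, consider the isomorphism
\[
\alpha(m)\circ\theta_G\circ\Psi(\alpha)^{-1}:
\Psi(\PPP)_S\xrightarrow{\sim}\PPP(m)_S.
\]
Another pair $(G',\alpha')$ over the same ring gives the same isomorphism,
by \eqref{Eq-nat} for $u=\alpha'^{-1}\alpha$. In particular its two
pullbacks to $S\otimes_RS$ agree, so it descends to an isomorphism
\[
\theta_\PPP:\Phi_m(BT_m(\PPP))\xrightarrow{\sim}\PPP(m).
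\]
Two choices $S$ and $S'$ can be compared over $S\otimes_RS'$, so
$\theta_\PPP$ is independent of all choices. Finally, let $w:\PPP\to\PPP'$
be any morphism in $\DDD_n^{(e)}(R)$. Choose $(G,\alpha)$ for $\PPP$ and
$(G',\alpha')$ for $\PPP'$ over a common $S$. Then \eqref{Eq-nat} for
$u=\alpha'^{-1}w_S\,\alpha$ gives
$w(m)\circ\theta_\PPP=\theta_{\PPP'}\circ\Psi(w)$. Thus $\theta_\PPP$ is
natural in $\PPP$.
\end{proof}

\begin{thebibliography}{SGA3}

\bibitem[BBM]{BBM}
P.~Berthelot, L.~Breen, W.~Messing:
Th\'eorie de Dieudonn\'e cristalline II.
Lecture Notes in Math.\ 930, Springer, 1982.

\bibitem[Dr]{Dr}
V.~Drinfeld: On the Lau group scheme. arXiv:2307.06194.

\bibitem[HL]{HL}
M.~Hoff, E.~Lau: Sheared displays and $p$-divisible groups.
arXiv:2601.12565.

\bibitem[Il]{Ill}
L.~Illusie: D\'eformations de groupes de Barsotti-Tate (d'apr\`es
A.~Grothendieck). Ast\'erisque 127 (1985), 151--198.

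\bibitem[L13]{L13}
E.~Lau: Smoothness of the truncated display functor.
J.~Amer.\ Math.\ Soc.\ 26 (2013), 129--165.

\bibitem[L25]{L25}
E.~Lau: The Shimurian BT stack is a gerbe over truncated displays.
arXiv:2510.23207.

\bibitem[LZ]{LZ}
E.~Lau, Th.~Zink: Truncated Barsotti-Tate groups and displays.
arXiv:1412.3032.

\bibitem[Ma]{Mat}
H.~Matsumura: Commutative ring theory. Cambridge Univ.\ Press, 1986.

\bibitem[Me]{Me}
W.~Messing: The crystals associated to Barsotti-Tate groups: with
applications to abelian schemes. Lecture Notes in Math.\ 264, Springer, 1972.

\bibitem[SGA3]{SGA3}
M.~Demazure, A.~Grothendieck: Sch\'emas en groupes I.
Lecture Notes in Math.\ 151, Springer, 1970.

\bibitem[Zi]{Zink}
Th.~Zink: The display of a formal $p$-divisible group.
Ast\'erisque 278 (2002), 127--248.

\end{thebibliography}

\end{document}
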